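\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathsf L}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Optimal energy bounds for unitary vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every simple unitary vertex operator algebra, the modes of a field of conformal weight $d\geq2$ are bounded by the $(d-1)$-st power of the conformal Hamiltonian. By a theorem of Carpi, Tanimoto, and Weiner, this exponent cannot be lowered for any non-zero primary field. It was known for special fields, such as the generators of the Virasoro and $\mathcal W_3$ algebras, while the best exponent available in general was $d$. We also obtain the optimal growth in the mode number. No rationality, cofiniteness, or finite generation is assumed. The proof uses a cubic sum rule to pass from a field to its iterated commutators, which are then estimated by localizing their contour integrals at the poles.
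\end{abstract}

\maketitle

\section{Introduction and statement of results}

The fields of a unitary conformal field theory are unbounded operators, and most analytic work with them begins by comparing them with the Hamiltonian. In this paper we determine the precise form of this comparison for chiral theories. Let $V=\bigoplus_{h\geq0}V_h$ be a simple unitary vertex operator algebra, and for $a\in V_d$ write
\[
Y(a,z)=\sum_{m\in\Z}a_mz^{-m-d}.
\]
One says that $a$ satisfies \emph{energy bounds of order $s$} if there are constants $C$ and $t$ with
\begin{equation}\label{EB}
\|a_mu\|\leq C(1+|m|)^t\,\|(1+L_0)^su\|\qquad(m\in\Z,\ u\in V).
\end{equation}

The classical examples are currents, which satisfy bounds of order $\frac12$, and the Virasoro field, for which Goodman and Wallach \cite{GW} proved \eqref{EB} with $s=1$ and $t=\frac32$ (see also \cite{BS}). Carpi, Kawahigashi, Longo, and Weiner \cite{CKLW} based their construction of conformal nets on such estimates, and they conjectured that every field in every $V$ satisfies bounds of some order. After progress on extensions by Carpi and Tomassini \cite{CT}, this was recently proved, for integrable $V$ in \cite{Int} and for all $V$ in \cite{SL}. The best general exponent that we know of is in Section 5 of \cite{Rat}, where \eqref{EB} is obtained with $s=t=d$.

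The value of the exponent was studied by Carpi, Tanimoto, and Weiner \cite{CTW}. They showed that a non-zero primary field of weight $d\geq2$ never satisfies bounds of order less than $d-1$, so that bounds of order $d-1$ are called \emph{optimal}. This is also the exponent that is compatible with changes of coordinate, and they showed that an optimal bound implies \emph{local} energy bounds, in which $L_0$ is replaced by the energy density smeared over an interval. For this, no loss in the exponent is allowed. They verified the optimal bound for the weight $3$ field of the $\mathcal W_3$ algebra. This leaves the question of whether the optimal bound always holds. Our main result answers it.

\begin{theorem}\label{main}
Let $V$ be a simple unitary vertex operator algebra, and let $a\in V_d$ with $d\geq2$. Then there is a constant $C$ such that for all $m\in\Z$, $h\in\N_0$, and $u\in V_h$ we have
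\[
\|a_mu\|\leq C\left(E^{d-1}+|m|^{d-1}E^{\frac12}\right)\|u\|,\qquad E:=\max(h,h-m).
\]
In particular, \eqref{EB} holds with $s=d-1$ and $t=d-\frac12$.
\end{theorem}

\begin{remarks}
1. Both exponents are best possible for every non-zero primary $a$. For $s$ this is the result of \cite{CTW} quoted above. For $t$ it follows from $\|a_{-m}\Omega\|^2=\binom{m+d-1}{2d-1}\|a\|^2$ $(m\geq0)$, where $\Omega$ is the vacuum.

2. By Theorem \ref{main}, the hypothesis under which local energy bounds are derived in \cite{CTW} holds for every primary field of $V$ of weight at least $2$.

3. The theorem concerns the action of $V$ on itself. We make no claim about other unitary modules.
\end{remarks}

We split the proof into two statements. Let $\Pi_h$ be the orthogonal projection onto $V_{\leq h}:=\bigoplus_{j\leq h}V_j$, and let $\|A\|_h$ be the norm of the restriction of an operator $A$ to $V_{\leq h}$. The first statement bounds a field at one point of the unit circle.

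\begin{theorem}\label{point}
For every $a\in V_d$ there is a constant $A$ such that
\begin{equation}\label{pointbound}
\|\Pi_hY(a,1)\Pi_h\|\leq Ah^d\qquad(h\in\N).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{point} gives energy bounds of order $d$. Its proof maximizes a four-point function over $V_{\leq h}$. Quantities of the same kind are used in Section 5 of \cite{Rat}, and we do not claim novelty for this step. We include a complete proof because we need the estimate in exactly this form.
\end{remark}

The zero mode $a_0$ is an average of the field over the circle. Our second statement, which is the heart of the paper, says that this averaging always gains a full power of the energy. We call $a\in V_d$ \emph{Hermitian} if $L_1a=0$ and $a_m^\dagger=a_{-m}$ for all $m$.

\begin{theorem}\label{gain}
Let $a\in V_d$ be Hermitian with $d\geq2$, and suppose that \eqref{pointbound} holds. Then
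\[
\|a_0\|_h\leq K_d\,A\,h^{d-1}\qquad(h\in\N),
\]
where $K_d$ depends only on $d$.
\end{theorem}

To prove Theorem \ref{gain}, we look at a vector on which $a_0$ is extremal and apply a cubic sum rule, of a type familiar from many-body physics \cite{BLM}. It shows that if $a_0$ exceeds the optimal bound by a large factor $\Gamma$, then a commutator of $k\in\{2,3\}$ modes of $a$ exceeds its own optimal bound by about $\Gamma^k$. We repeat this until we reach a commutator of $n\approx\log h$ modes. By locality, that commutator only depends on the singularity of the $n$-point function along the diagonal, so the contour integral which defines it can be cut off near the diagonal. This shows that it exceeds its optimal bound by a factor of at most $K^nh$. Taking $n$-th roots bounds $\Gamma$.

Section 2 collects the facts about unitary vertex operator algebras that we use. In Section 3 we prove Theorem \ref{point}. The iterated commutators are constructed and estimated in Section 4, and in Section 5 we deduce Theorems \ref{gain} and \ref{main}.

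\section{Preliminaries on unitary vertex operator algebras}

The material in the first two subsections is standard; see \cite{FHL,Kac} for vertex operator algebras and \cite{CKLW,DL} for unitarity.

\subsection{Fields and modes}
We have $V_0=\C\Omega$, each $V_h$ is finite-dimensional, and the central charge $c$ is non-negative. We write $(\cdot|\cdot)$ for the scalar product, which is antilinear in the first variable, $\mathcal H$ for the completion of $V$, and $\theta$ for the PCT involution, which is antiunitary and commutes with all $L_n$. A vector $a\in V_d$ with $L_1a=0$ is Hermitian exactly if $\theta a=(-1)^da$. The space $V$ is spanned by the vectors $L_{-1}^ja$ with $a$ Hermitian and $j\geq0$. For $b\in V_p$ we have
\begin{equation}\label{deriv}
(L_{-1}b)_m=-(m+p)b_m,\qquad Y(b,z)=z^{-p}z^{L_0}Y(b,1)z^{-L_0}.
\end{equation}
For Hermitian $a\in V_d$, and with $a_{(j)}:=a_{j-d+1}$, we have
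\begin{gather}
[L_i,a_m]=((d-1)i-m)a_{m+i}\qquad(i\in\{0,\pm1\}),\label{cov}\\
[a_m,a_{-m}]=\sum_{j=0}^{2d-1}\binom{m+d-1}{j}\left(a_{(j)}a\right)_0,\qquad a_{(j)}a\in V_{2d-1-j},\label{comm}\\
(z-w)^{2d}\,[Y(a,z),Y(a,w)]=0.\label{local}
\end{gather}

\subsection{Correlation functions}
For $u\in V$ and a M\"obius transformation $\gamma(w)=z+\frac{\lambda w}{1-\beta w}$, define the \emph{insertion}
\[
u[\gamma]:=Y\left(\lambda^{L_0}e^{\beta L_1}u,z\right).
\]
Replacing $\gamma(w)$ by $\gamma(\rho w)$ amounts to replacing $u$ by $\rho^{L_0}u$. All M\"obius transformations below have real coefficients. Put $\iota(w):=\frac1w$. We use the following forms of M\"obius covariance, unitarity, and the commutator formula.

\begin{itemize}
\item[(C1)] The vacuum expectation $\langle u_1[\gamma_1]\cdots u_k[\gamma_k]\rangle$, continued as a rational function, does not depend on the order of the insertions and is unchanged if every $\gamma_j$ is replaced by $g\circ\gamma_j$ with $g$ a M\"obius transformation. It is thus defined whenever the $\gamma_j(0)$ are distinct points of $\C\cup\{\infty\}$.

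\item[(C2)] If the $\gamma_j(0)$ are distinct points of the open unit disc, then $u_1[\gamma_1]\cdots u_k[\gamma_k]\Omega$, defined componentwise by rational continuation, is a vector of $\mathcal H$ whose components decay exponentially. The scalar product of two such vectors is the correlation function of all their insertions, after each insertion $u[\gamma]$ of the first vector is replaced by $(\theta u)[\iota\circ\gamma]$.

\item[(C3)] For a vector field $\xi=\sum_{n\geq-1}\xi_nz^{n+1}\partial_z$, put $L(\xi):=\sum_n\xi_nL_n$. If $\xi$ is polynomial, then $L(\xi)\Omega=0$ and $[L(\xi),u[\gamma]]=(L(\gamma^*\xi)u)[\gamma]$. If $\xi$ generates a M\"obius flow $\gamma_\tau$, then $\partial_\tau u[\gamma_\tau]=(L(\xi)u)[\gamma_\tau]$.
\end{itemize}

\subsection{Elementary estimates}
We need three simple lemmas.

\begin{lemma}\label{sl2}
We have $\|L_1\|_h\leq h$ and $L_0-\frac12(L_2+L_{-2})\geq-\frac c8$.
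\end{lemma}

\begin{proof}
A non-trivial irreducible unitary module for $L_0,L_{\pm1}$ of lowest weight $j$ has an orthonormal basis $e_k$ $(k\geq0)$ with $L_0e_k=(j+k)e_k$ and $L_1e_{k+1}=\sqrt{(k+1)(2j+k)}\,e_k$. This gives the first claim. Summing the inequalities
\[
2\sqrt{(k+1)(2j+k)}\,|x_kx_{k+1}|\leq(2j+k)|x_k|^2+(k+1)|x_{k+1}|^2
\]
gives $L_0\geq\frac12(L_1+L_{-1})$. The operators $\frac12L_0+\frac c{16}$ and $\frac12L_{\pm2}$ satisfy the same relations as $L_0$ and $L_{\pm1}$, and the second claim follows.
\end{proof}

The second inequality is a simple instance of the quantum energy inequalities of Fewster and Hollands \cite{FH}. The next lemma is the usual inductive argument for Virasoro and current algebra bounds (see \cite{BS,GW}).

\begin{lemma}\label{ladder}
Let $m\in\N$, and let $B$ be an operator on $V$ which has an adjoint on $V$ and maps $V_{\leq h}$ into $V_{\leq h-m}$ for all $h$. Then
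\[
\|B\|_h^2\leq\frac hm\left\|\Pi_h[B,B^\dagger]\Pi_h\right\|.
\]
\end{lemma}

\begin{proof}
We have $\|B\|_h\leq\|B^\dagger\|_{h-m}$ and $\|B^\dagger u\|^2=\|Bu\|^2+(u|[B,B^\dagger]u)$. Hence $\|B\|_h^2$ exceeds $\|B\|_{h-m}^2$ by at most $\|\Pi_h[B,B^\dagger]\Pi_h\|$. Now iterate, using $\|B\|_j=0$ for $j<m$.
\end{proof}

\begin{lemma}\label{vir}
There is a constant $C$, depending only on $c$, such that $\|\sum_{n\geq1}c_nL_n\|_h\leq Ch^2$ for all $h\in\N$ and all $c_n\in\C$ with $|c_n|\leq1$.
\end{lemma}

\begin{proof}
Only $n\leq h$ contribute, so the supremum $S$ of these norms is finite. Let $N\leq h$ be a power of $2$ and put $B:=\sum_{N\leq n<2N}c_nL_n$. Then $[B,B^\dagger]$ is a combination of the $L_k$ with coefficients of size at most $4N^2$, plus a scalar of size at most $cN^4$. By Lemma \ref{ladder},
\[
\|B\|_h^2\leq hN\left(4h+8S+ch^2\right).
\]
Summing over $N$ gives $S\leq4h\sqrt{4h+8S+ch^2}$, which implies the claim.
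\end{proof}

\section{Four-point functions and the proof of Theorem \ref{point}}

Fix $h\in\N$. All constants in this section are independent of $h$. For $\tau>0$, put
\[
r:=e^{-2\tau},\qquad t:=\frac{1-r}{1+r},\qquad\gamma_{\pm\tau}(w):=\frac{w\pm t}{1\pm tw},\qquad\sigma(w):=\frac{1-w}{1+w}.
\]
Thus $\gamma_\tau$ is the flow of $(1-w^2)\partial_w$. Define the vectors
\[
\Psi_r(u):=u[r\sigma]\,(\theta u)[-r\sigma]\,\Omega,\qquad\Phi_r(u,v):=u[\gamma_\tau]\,v[\gamma_{-\tau}]\,\Omega,
\]
and let $G(r)$ be the maximum of $\|\Psi_r(u)\|$ over the unit vectors $u\in V_{\leq h}$. Crossing symmetry gives a second description of $G$.

\begin{lemma}\label{cross}
The maximum of $\|\Phi_r(u,v)\|$ over unit vectors $u,v\in V_{\leq h}$ equals $G(r)$.
\end{lemma}

\begin{proof}
We have $\sigma\circ\gamma_{\pm\tau}=r^{\pm1}\sigma$ and $\sigma\circ\iota=-\sigma$. By (C2), and (C1) with $g=\sigma$,
\[
\|\Phi_r(u,v)\|^2=\left\langle v[r^{-1}\sigma]\,(\theta v)[-r^{-1}\sigma]\,u[r\sigma]\,(\theta u)[-r\sigma]\right\rangle.
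\]
Since $\iota(r\sigma(w))=r^{-1}\sigma(-w)$, this equals $(\Psi_r(v')|\Psi_r(u))$ with $v':=(-1)^{L_0}\theta v$. The claim follows from the Cauchy--Schwarz inequality and the choice $v'=u$.
\end{proof}

From now on let $r_0:=\frac1{4h}$.

\begin{lemma}\label{doubling}
There is a constant $C_0$, depending only on $c$, with $G(2r_0)\leq C_0G(r_0)$.
\end{lemma}

\begin{proof}
The pullback of $z(1-z^2)\partial_z$ under $\gamma_\tau$ is
\[
\gamma_\tau(w)(1-w^2)\partial_w=t(1-w^2)\partial_w+(1-t^2)\frac{w(1-w^2)}{1+tw}\partial_w.
\]
The second summand corresponds to the operator
\[
S_t:=(1-t^2)(L_0-tL_1)-(1-t^2)^2\sum_{n\geq2}(-t)^{n-2}L_n,
\]
which preserves $V_{\leq h}$. The same formulas with $-t$ in place of $t$ hold for $\gamma_{-\tau}$. Hence (C3) gives
\[
t\,\partial_\tau\Phi_r(u,v)=(L_0-L_2)\Phi_r(u,v)-\Phi_r(S_tu,v)-\Phi_r(u,S_{-t}v).
\]
For $r_0\leq r\leq2r_0$ we have $t\geq\frac13$ and $1-t^2\leq\frac2h$. So $\|S_{\pm t}\|_h$ is bounded in terms of $c$, by Lemmas \ref{sl2} and \ref{vir}. We take the real part of the scalar product with $\Phi_r(u,v)$ and apply Lemmas \ref{sl2} and \ref{cross}. For unit vectors $u,v\in V_{\leq h}$ this yields
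\[
\partial_\tau\|\Phi_r(u,v)\|^2\geq-C\,G(r)^2.
\]
Choosing a maximizing pair, we see that the lower right derivative of the continuous function $G^2$ with respect to $\tau$ is at least $-CG^2$. Thus $e^{C\tau}G^2$ is non-decreasing in $\tau$ in this range. Passing from $2r_0$ to $r_0$ increases $\tau$ by $\frac12\log2$, and the lemma follows.
\end{proof}

We next relate $\Psi_r(u)$ to matrix elements of fields. Composition with $g(z):=\sigma(\frac zr)$ sends
\begin{equation}\label{move}
r\sigma\mapsto\mathrm{id},\qquad-r\sigma\mapsto\iota,\qquad\iota\mapsto\mu,\quad\text{where }\mu(w):=-1+\frac{2rw}{1+rw}.
\end{equation}
For homogeneous $b$, write $N(b):=\|\Pi_hY(b,1)\Pi_h\|$.

\begin{lemma}\label{root}
For each $b\in V_p$ there is a constant $C_b$ with $N(b)\leq C_bh^pG(r_0)^{\frac12}$.
\end{lemma}

\begin{proof}
By \eqref{deriv} we have $Y(L_{-1}b,1)=[L_0,Y(b,1)]-pY(b,1)$, so $N(L_{-1}b)\leq(2h+p)N(b)$. We may therefore assume that $b$ is Hermitian. Take $r=r_0$, and put
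\[
\chi:=Y\left(b,\tfrac12\right)Y\left(b,-\tfrac12\right)\Omega\in\mathcal H,\qquad z:=\mu\left(\tfrac12\right)=-\frac{2-r}{2+r}.
\]
Then $\mu(-\frac12)=\frac1z$ and $Y(b,z)^\dagger=z^{-2p}Y(b,\frac1z)$. By (C1), (C2), and \eqref{move},
\[
(\chi|\Psi_r(u))=\mu'\left(\tfrac12\right)^p\mu'\left(-\tfrac12\right)^p\left(u\,\middle|\,Y\left(b,\tfrac1z\right)Y(b,z)u\right)=\left(\frac{2r}{(1+\frac r2)^2}\right)^{2p}\|Y(b,z)u\|^2.
\]
It follows that $r^{2p}\|Y(b,z)\|_h^2\leq\|\chi\|\,G(r)$. Finally, \eqref{deriv} gives $N(b)\leq|z|^{-h}\|Y(b,z)\|_h$, and $|z|^{-h}\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
By Lemma \ref{root}, it suffices to bound $G(r_0)$. Choose $M\in\N$ with $2^{-M}C_0\leq\frac12$, and let $u\in V_{\leq h}$ be a unit vector. Since $\Psi_{r_0}(u)=2^{-L_0}\Psi_{2r_0}(u)$, Lemma \ref{doubling} gives
\[
\|(1-\Pi_M)\Psi_{r_0}(u)\|\leq\tfrac12G(r_0).
\]
For $b\in V_p$, we obtain from \eqref{move} that
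\[
(b|\Psi_{r_0}(u))=r_0^p\left(u\,\middle|\,Y\left(2^{L_0}e^{-L_1}\theta b,-1\right)u\right).
\]
The vector $2^{L_0}e^{-L_1}\theta b$ lies in $V_{\leq p}$ and does not depend on $h$. By Lemma \ref{root} and \eqref{deriv}, the right-hand side is $O(G(r_0)^{\frac12})$. Letting $b$ run through a homogeneous orthonormal basis of $V_{\leq M}$, we find that
\[
G(r_0)\leq C\,G(r_0)^{\frac12}+\tfrac12G(r_0).
\]
Hence $G(r_0)\leq4C^2$.
\end{proof}

\section{Iterated commutators}

Throughout this section, $a\in V_d$ is Hermitian with $d\geq2$ and satisfies \eqref{pointbound} with $A=1$. The letter $K$ denotes constants which depend only on $d$ and may change from line to line.

\subsection{Polynomial representations of $\mathfrak{sl}_2$}
For $n,J\in\N$, let $\PP_n(J)$ be the space of polynomials in $z_1,\dots,z_n$ of degree at most $2J$ in each variable. The operators
\[
\LL_{-1}:=-\sum_i\partial_{z_i},\qquad\LL_0:=nJ-\sum_iz_i\partial_{z_i},\qquad\LL_1:=\sum_i\left(2Jz_i-z_i^2\partial_{z_i}\right)
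\]
make it the $n$-th tensor power of the irreducible $\mathfrak{sl}_2$-module of spin $J$, that is, of dimension $2J+1$. Let $I$ be the ideal generated by all $z_i-z_j$. For any differences $x_v=z_{i(v)}-z_{j(v)}$, and with $x^\nu:=\prod_vx_v^{\nu_v}$, we have
\begin{equation}\label{L1}
\LL_1\left(z_1^bx^\nu\right)=\Big(2J\sum_iz_i-bz_1-\sum_v\nu_v\left(z_{i(v)}+z_{j(v)}\right)\Big)z_1^bx^\nu.
\end{equation}

\begin{lemma}\label{spin}
\textup{(1)} The space $\PP_n(J)\cap I^p$ is the sum of all irreducible submodules of spin at most $nJ-p$.

\textup{(2)} Let $0\neq P\in\PP_n(J)$ be translation invariant and homogeneous of degree $p$. Put $j:=nJ-p$ and
\[
P_m:=\frac{(j-m)!}{(2j)!}\,\LL_1^{j+m}P\qquad(|m|\leq j).
\]
Then $\LL_iP_m=(ji-m)P_{m+i}$ for $i\in\{0,\pm1\}$, and $P_m\equiv z_1^{j+m}P\pmod{I^{p+1}}$.
\end{lemma}

\begin{proof}
The $\LL_i$ preserve $I^p$; for $\LL_1$ this follows from \eqref{L1}. An irreducible submodule of spin $j$ is generated by a translation invariant homogeneous polynomial of degree $nJ-j$. Such a polynomial lies in $I^p$ exactly if $nJ-j\geq p$, and (1) follows by complete reducibility. In (2), $P$ generates an irreducible module of spin $j$, of which the $P_m$ are the standard basis. The congruence holds because \eqref{L1} gives $\LL_1(z_1^bP)\equiv(2j-b)z_1^{b+1}P\pmod{I^{p+1}}$.
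\end{proof}

\subsection{Construction of the commutators}
By a \emph{tree} $\T$ with $n$ leaves we mean a complete binary bracketing of the letters $1,\dots,n$. It defines a linear map $\Lambda=\Lambda_\T$ from Laurent polynomials to operators by
\[
\Lambda\left(z_1^{k_1}\cdots z_n^{k_n}\right):=\left[a_{(k_1)},\dots,a_{(k_n)}\right]_\T,
\]
where the right-hand side is the iterated commutator bracketed according to $\T$. By \eqref{cov}, we have $[L_i,\Lambda(P)]=\Lambda(\LL_iP)$ for $P\in\PP_n(d-1)$. Put
\[
\T^{(2)}:=[\T,\T],\qquad\T^{(3)}:=[\T,[\T,\T]],
\]
and call a tree \emph{admissible} if it arises from a single leaf by repeating these two operations.

To each admissible $\T$ with $n$ leaves we attach a non-zero, translation invariant, homogeneous polynomial $P\in\PP_n(d-1)$ of degree $n-1$. It generates a module of spin
\[
J:=n(d-2)+1.
\]
For the single leaf we take $P:=1$. Given $\T$ and $P$, and for $k\in\{2,3\}$, define an injective module homomorphism
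\[
\Sigma_k\colon\PP_k(J)\to\PP_{kn}(d-1),\qquad y_1^{J+m_1}\cdots y_k^{J+m_k}\mapsto P_{m_1}\otimes\dots\otimes P_{m_k}.
\]
Here $\otimes$ denotes the product in consecutive groups of $n$ variables. We attach to $\T^{(k)}$ the polynomial $P^{(k)}:=\Sigma_k(q^{(k)})$, where
\[
q^{(2)}:=y_1-y_2,\qquad q^{(3)}:=\tfrac12(y_2-y_3)(2y_1-y_2-y_3).
\]
It is translation invariant of degree $kn-1$, and its spin is $kJ-k+1$, as required.

Now set $Q_m:=\Lambda_\T(P_m)$, and write $Q^{(k)}_m$ for the corresponding operators for $\T^{(k)}$. For the single leaf we have $Q_m=a_m$. In general
\begin{equation}\label{Qcov}
[L_i,Q_m]=(Ji-m)Q_{m+i}\qquad(i\in\{0,\pm1\}).
\end{equation}
The operators which occur in our sum rule are
\[
M_2:=[Q_1,Q_{-1}],\qquad M_3:=[Q_1,[Q_0,Q_{-1}]]+[Q_{-1},[Q_0,Q_1]].
\]
The main result of this section is the following proposition, which we prove in Section \ref{proofprop}.

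\begin{proposition}\label{apriori}
There is a constant $K\geq1$, depending only on $d$, such that the following hold for every admissible tree with $n$ leaves and every $E\in\N$.
\begin{enumerate}
\item The operator $Q_0$ is symmetric.
\item If $E\geq4d^2n^6$, then $\|Q_0\|_E\leq K^nE^{J+1}$.
\item If $k\in\{2,3\}$ and $E\geq4d^2(kn)^6$, then $\|M_k-Q^{(k)}_0\|_E\leq K^{kn}E^{kJ-k+1}$.
\end{enumerate}
\end{proposition}

It is essential that the constants grow only exponentially in $n$. We use the following observation to ensure this.

\begin{lemma}\label{growth}
Suppose that positive numbers $\kappa(\T)$ are attached to the admissible trees, with value $1$ for the single leaf. If $\kappa(\T^{(k)})\leq(Kn)^K\kappa(\T)^k$ whenever $\T$ has $n$ leaves, then $\kappa(\T)\leq K_1^n$ with $K_1$ depending only on $K$.
\end{lemma}

\begin{proof}
Each step increases $\frac1n\log\kappa$ by at most $\frac Kn\log(Kn)$ and at least doubles $n$. These increments have a bounded sum.
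\end{proof}

\subsection{Localization at the diagonal}
Let $v$ run through the $n-1$ brackets of a tree $\T$. Write $n_v$ for the number of letters inside $v$, and $i(v)$, $j(v)$ for the first letters of its two entries. Put $x_v:=z_{i(v)}-z_{j(v)}$. The pairs $\{i(v),j(v)\}$ form a spanning tree on $\{1,\dots,n\}$, so $z_1$ and the $x_v$ are linear coordinates. For $\ell>0$, define a norm on polynomials by
\[
\Big|\sum_{b,\nu}c_{b,\nu}z_1^bx^\nu\Big|_\ell:=\sum_{b,\nu}|c_{b,\nu}|\prod_v\left(n_v^3\ell\right)^{\nu_v}\nu_v!.
\]

\begin{lemma}\label{support}
The formal series $D:=[Y(a,z_1),\dots,Y(a,z_n)]_\T$ is annihilated by $I^{dn^2}$. Consequently it is annihilated by $x_v^{dn_v^2}$ for every $v$.
\end{lemma}

\begin{proof}
We use induction, the case $n=1$ being trivial. Let the two entries of the outer bracket contain the sets of letters $S$ and $S'$, and let $x$ be the coordinate of this bracket. Let $\mathfrak n$ be the ideal generated by the differences within $S$ and within $S'$, so that $I=(x)+\mathfrak n$. By induction, $\mathfrak n^MD=0$ for $M:=d|S|^2+d|S'|^2$. By \eqref{local}, $D$ is annihilated by
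\[
\prod_{i\in S,\,j\in S'}(z_i-z_j)^{2d}\in x^N+\mathfrak nI^{N-1},\qquad N:=2d|S||S'|.
\]
Thus $I^ND\subseteq\mathfrak nI^{N-1}D$. Iterating gives $I^{N+M}D=0$, and $N+M=dn^2$. For the last claim, apply this to the subtree at $v$.
\end{proof}

\begin{lemma}\label{cutoff}
Let $\T$ be admissible with $n$ leaves, let $R\in\PP_n(d-1)$, and let $E\geq4d^2n^6$ be an integer. Then
\[
\|\Pi_E\Lambda(R)\Pi_E\|\leq K^nE^{n(d-1)+1}|R|_{1/E}.
\]
\end{lemma}

\begin{proof}
Put $\ell:=\frac1E$, and let $u,u'\in V_{\leq E}$ be unit vectors. Since $e^{-\ell L_0}=(1-e^{-\ell})\sum_{h\geq0}e^{-\ell h}\Pi_h$, the bound \eqref{pointbound} implies that
\begin{equation}\label{damped}
\left\|e^{-\ell L_0}Y(a,1)e^{-\ell L_0}\right\|\leq K\ell^{-d}.
\end{equation}
Expanding the commutators gives $2^{n-1}$ orderings $\pi$ of the letters. In each of them, the letters inside any given bracket are consecutive. We have
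\begin{equation}\label{contour}
(u'|\Lambda(R)u)=\sum_\pi\pm\oint\cdots\oint R(z)\left(u'\,\middle|\,Y(a,z_{\pi(1)})\cdots Y(a,z_{\pi(n)})u\right)\prod_j\frac{dz_j}{2\pi i},
\end{equation}
where we choose the contours $|z_{\pi(j)}|=e^{-2j\ell}$. By \eqref{deriv}, consecutive fields are then separated by $e^{-2\ell L_0}$ times a unitary operator. Hence \eqref{damped} bounds the matrix element in \eqref{contour} by
\begin{equation}\label{integrand}
\left(K\ell^{-d}\right)^ne^{(2n+1)\ell E}e^{dn(n+1)\ell}\leq K^n\ell^{-dn}.
\end{equation}

The right-hand side of \eqref{contour} makes sense for any function holomorphic on $(\C\setminus\{0\})^n$ in place of $R$. Put $N_v:=dn_v^2$. By Lemma \ref{support} and Laurent expansion, it vanishes on holomorphic multiples of $x_v^{N_v}$. We may therefore replace $R$ by $R\prod_vw_v$, where
\[
w_v:=\exp\left(-\zeta_v^{2N_v}\right),\qquad\zeta_v^2:=-\frac{x_v^2}{4\rho_v^2\,z_{i(v)}z_{j(v)}},\qquad\rho_v:=16dn_v^3\ell.
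\]

Fix $\pi$ and $v$, and write $z_{i(v)}/z_{j(v)}=e^{i\vartheta}$ with $|\Re\vartheta|\leq\pi$. Then $\zeta_v=\pm\rho_v^{-1}\sin\frac\vartheta2$. Since the letters inside $v$ are consecutive, we have $|\Im\vartheta|\leq2n_v\ell$. Therefore
\[
|\Im\zeta_v|\leq\frac{\sinh(n_v\ell)}{\rho_v}\leq\frac1{8N_v},\qquad|\zeta_v|\geq\frac{|\Re\vartheta|}{\pi\rho_v},\qquad|x_v|\leq2\rho_v|\zeta_v|.
\]
If $|\zeta_v|\geq1$, then the first inequality shows that $|\arg(\zeta_v^{2N_v})|\leq\frac\pi8$, so $\Re(\zeta_v^{2N_v})\geq\frac12|\zeta_v|$. In all cases we get $|w_v|\leq e^2e^{-|\zeta_v|/2}$. Using $|\zeta_v|^m\leq4^mm!\,e^{|\zeta_v|/4}$, we find for $m\in\N_0$ that
\[
\frac1{2\pi}\int_{-\pi}^\pi\left|x_v^mw_v\right|\,d(\Re\vartheta)\leq4e^2\rho_v(8\rho_v)^mm!.
\]

The $n-1$ angles $\Re\vartheta$ are independent and uniformly distributed on the torus of integration, since they belong to the edges of a spanning tree. Moreover $|z_j|\leq1$ and $\deg R\leq2dn$. The mean of $|R\prod_vw_v|$ over the torus is thus at most
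\[
(128d)^{2dn}\,|R|_\ell\prod_v4e^2\rho_v\leq K^n\ell^{n-1}|R|_\ell.
\]
Here we used $\prod_vn_v\leq K^n$, which follows from Lemma \ref{growth}. Combining this with \eqref{integrand} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}\label{proofprop}
Put $\ell_n:=(4d^2n^6)^{-1}$. We first estimate the polynomials $P_m$.

Let $\ell\leq\ell_n$. Each $z_i$ equals $z_1$ minus a sum of fewer than $n$ of the $x_v$. So multiplication by $z_i$ increases the norm of a polynomial of degree less than $2dn$ by a factor of at most $1+2dn^5\ell\leq1+\frac1{2dn}$. This has two consequences. Firstly, by \eqref{L1} we have $|\LL_1R|_\ell\leq12dn|R|_\ell$ for $R\in\PP_n(d-1)$, and hence
\begin{equation}\label{Pm}
|P_m|_\ell\leq\frac{(12dn)^{J+m}}{(J+m)!}|P|_\ell\leq e^{12dn}|P|_\ell.
\end{equation}
Secondly, for $R_1,\dots,R_k\in\PP_n(d-1)$ and $\ell\leq\ell_{kn}$, the norms for $\T^{(k)}$ and $\T$ satisfy
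\begin{equation}\label{tensor}
|R_1\otimes\dots\otimes R_k|_\ell\leq e\,|R_1|_\ell\cdots|R_k|_\ell.
\end{equation}
Indeed, a product of basis monomials is a product of monomials in disjoint sets of the $x_v$, multiplied by at most $2dkn$ of the variables $z_i$.

As $P$ is homogeneous of degree $n-1$ in the $x_v$, we have $|P|_\ell=|P|_1\ell^{n-1}$. The polynomial $q^{(k)}$ has degree at most $2$, and the absolute values of its coefficients sum to at most $3$. We apply \eqref{tensor} and the first inequality of \eqref{Pm} at $\ell=\ell_{kn}$, and obtain
\[
\left|P^{(k)}\right|_1\leq3e(12dn)^2\,\ell_{kn}^{1-k}\,|P|_1^k.
\]
By Lemma \ref{growth} we get $|P|_1\leq K^n$. Therefore
\begin{equation}\label{Pbound}
|P_m|_\ell\leq K^n\ell^{n-1}\qquad(\ell\leq\ell_n,\ |m|\leq J).
\end{equation}
Together with Lemma \ref{cutoff}, this proves (2).

For (3), observe that $M_k=\Lambda_{\T^{(k)}}(\Sigma_k(f^{(k)}))$, where
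\[
f^{(2)}:=\tfrac12(y_1y_2)^{J-1}\left(y_1^2-y_2^2\right),\qquad f^{(3)}:=\tfrac12(y_1y_2y_3)^{J-1}(y_2-y_3)\left(y_1^2-y_2y_3\right).
\]
We have $y_1^2-y_2y_3=y_1(2y_1-y_2-y_3)-(y_1-y_2)(y_1-y_3)$. For both values of $k$, Lemma \ref{spin} (2) then gives
\[
f^{(k)}\equiv y_1^{kJ-k+1}q^{(k)}\equiv q_0^{(k)}\pmod{I^k}.
\]
By Lemma \ref{spin} (1), $f^{(k)}-q_0^{(k)}$ only involves spins at most $kJ-k$. The same is true of its image
\[
R:=\Sigma_k\left(f^{(k)}\right)-P^{(k)}_0\in\PP_{kn}(d-1).
\]
Since $kJ-k=kn(d-1)-kn$, a second application of Lemma \ref{spin} (1) shows that $R\in I^{kn}$.

By \eqref{tensor} and \eqref{Pbound}, we have $|R|_\ell\leq K^n\ell^{kn-k}$ at $\ell=\ell_{kn}$. As $\ell_{kn}^{-k}$ is polynomial in $n$, we may enlarge $K$ to get $|R|_\ell\leq K^n\ell^{kn}$ at this value of $\ell$. Every monomial of $R$ has degree at least $kn$ in the $x_v$, so the same bound holds for all $\ell\leq\ell_{kn}$. Applying Lemma \ref{cutoff} to $\T^{(k)}$ and $R$ gives (3).

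We prove (1) by induction. It holds for the single leaf. If $Q_0$ is symmetric, then \eqref{Qcov} gives $Q_1^\dagger=Q_{-1}$, so $M_2$ and $M_3$ are symmetric. On operators which preserve the grading, the map $\mathcal C(B):=[L_1,[B,L_{-1}]]$ commutes with taking adjoints, and it acts by $j(j+1)$ on components of spin $j$. We saw above that $Q_0^{(k)}$ is the component of $M_k$ of spin $kJ-k+1$. It is thus obtained from $M_k$ by applying a real polynomial in $\mathcal C$, and so it is symmetric.
\qed

\section{Proofs of Theorems \ref{gain} and \ref{main}}

\subsection{A cubic sum rule}
We keep the assumptions of Section 4, and $K$ now denotes the fixed constant of Proposition \ref{apriori}. Fix $H\in\N$. For an admissible tree $\T$ with $n$ leaves, define
\[
\Gamma(\T):=\sup_{h\geq0}\frac{H^{\frac32}\,\left\|Q_0|_{V_h}\right\|}{(H+h)^{J+\frac32}}.
\]
If $H\geq4d^2n^6$, then by Proposition \ref{apriori} (2) the quotient tends to $0$ as $h\to\infty$. So the supremum is attained, and
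\begin{equation}\label{crude}
\Gamma(\T)\leq K^nH.
\end{equation}

\begin{proposition}\label{step}
If $H\geq4d^2(3n)^6$, then for some $k\in\{2,3\}$ we have
\[
\Gamma(\T)^k\leq12\left(\Gamma\left(\T^{(k)}\right)+K^{kn}\right).
\]
\end{proposition}

\begin{proof}
We may assume that $\Gamma(\T)>0$. Put $s:=J+\frac32$ and $F(x):=\Gamma(\T)H^{-\frac32}x^s$, so that $\pm Q_0\leq F(H+L_0)$. There are $h\geq0$ and a unit vector $u\in V_h$ with $Q_0u=\pm F(E)u$, where $E:=H+h$. Changing the sign of all $Q_m$ changes $M_2$ and $M_3$ at most by a sign, so we may assume that $Q_0u=\lambda u$ with $\lambda:=F(E)$. Let
\[
\alpha:=F(E+1)-F(E),\qquad\delta:=F(E+1)-2F(E)+F(E-1).
\]
We have $s\leq\frac54dn$, and hence $E\geq1000s^2$. The mean value theorem gives
\begin{equation}\label{mvt}
\frac{s\lambda}E\leq\alpha\leq1.01\frac{s\lambda}E,\qquad0\leq\delta\leq1.01\frac{s^2\lambda}{E^2}.
\end{equation}

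Consider the symmetric operator
\[
W:=\lambda+\alpha(L_0-h)-Q_0.
\]
It annihilates $u$, it is non-negative on $V_{h+1}$, and it is at least $-\delta$ on $V_{h-1}$. Write $\langle B\rangle_u:=(u|Bu)$. Since $Wu=0$ and $\|L_1u\|\leq h$, we have
\begin{equation}\label{sumrule}
\left\langle\left[L_1,\ad_W^3(L_{-1})\right]\right\rangle_u=\left(L_{-1}u\middle|W^3L_{-1}u\right)+\left(L_1u\middle|W^3L_1u\right)\geq-\delta^3h^2.
\end{equation}

We now evaluate the left-hand side. By \eqref{Qcov},
\[
\ad_W^3(L_{-1})=(\alpha-\ad_{Q_0})^3(L_{-1})=\alpha^3L_{-1}-3J\alpha^2Q_{-1}+3J\alpha[Q_0,Q_{-1}]-J[Q_0,[Q_0,Q_{-1}]].
\]
As $u$ is an eigenvector of the symmetric operator $Q_0$, the Jacobi identity gives
\[
\langle[B,[Q_0,B']]\rangle_u=\langle[[B,Q_0],B']\rangle_u
\]
for all operators $B$ and $B'$. In particular, the two summands of $M_3$ have the same expectation. Using $[L_1,Q_0]=JQ_1$ and $[L_1,Q_{-1}]=(J+1)Q_0$, we can rewrite \eqref{sumrule} as
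\[
3J(J+1)\alpha^2\lambda-2h\alpha^3-\delta^3h^2\leq3J^2\alpha\langle M_2\rangle_u-\tfrac12J^2\langle M_3\rangle_u.
\]

By \eqref{mvt}, we have $2h\alpha^3\leq2.02\,s\alpha^2\lambda$ and $\delta^3h^2\leq0.01\,\alpha^2\lambda$. Moreover
\[
3J(J+1)-2.02\left(J+\tfrac32\right)-0.01\geq\tfrac12J^2\qquad(J\geq1).
\]
Therefore $\alpha^2\lambda\leq6\alpha|\langle M_2\rangle_u|+|\langle M_3\rangle_u|$. One of the two terms on the right is at least half of the left-hand side, and $\alpha\geq\frac\lambda E$. So for some $k\in\{2,3\}$ we have
\[
\lambda^k\leq12E^{k-1}|\langle M_k\rangle_u|.
\]
Proposition \ref{apriori} (3) and the definition of $\Gamma(\T^{(k)})$ now give
\[
\Gamma(\T)^k\left(\frac EH\right)^{\frac{3k}2}E^{kJ}=\lambda^k\leq12\left(\Gamma\left(\T^{(k)}\right)\left(\frac EH\right)^{\frac32}+K^{kn}\right)E^{kJ}.
\]
Since $E\geq H$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{gain}}
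By rescaling $a$, we may assume that $A=1$. Choose $H_0\geq3$, depending only on $d$, such that $H\geq4d^2(3\log H)^6$ for all $H\geq H_0$, and fix such an integer $H$. For an admissible tree with $n$ leaves, put
\[
g(\T):=\max\left(\Gamma(\T)^{\frac1n},K\right).
\]
If $n<\log H$, then Proposition \ref{step} gives $k\in\{2,3\}$ with
\[
g(\T)\leq24^{\frac1{kn}}\,g\left(\T^{(k)}\right).
\]
We start from the single leaf $\T_0$ and repeat this step until we first reach a tree $\T$ with $n\geq\log H$ leaves. The number of leaves at least doubles each time, so the exponents $\frac1{kn}$ sum to at most $1$. The last tree has $n<3\log H$, so \eqref{crude} applies to it. Hence
\[
\Gamma(\T_0)\leq24\,g(\T)\leq24KH^{\frac1n}\leq24eK.
\]
For $\T_0$ we have $Q_0=a_0$ and $J=d-1$. Restricting the supremum to $h\leq H$, we obtain
\[
\|a_0\|_H\leq24eK\,2^{d+\frac12}H^{d-1}\qquad(H\geq H_0).
\]
The remaining cases follow from $\|a_0\|_h\leq\|a_0\|_{H_0}$ for $h\leq H_0$.
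\qed

\subsection{Proof of Theorem \ref{main}}
We first claim that for $p\geq2$ and $b\in V_{\leq p}$,
\begin{equation}\label{zeromode}
\|b_0\|_h\leq C_bh^{p-1}\qquad(h\in\N).
\end{equation}
By \eqref{deriv}, we may assume that $b$ is Hermitian. If its weight is at least $2$, then \eqref{zeromode} follows from Theorems \ref{point} and \ref{gain}. If its weight is $0$ or $1$, then Theorem \ref{point} already gives $\|b_0\|_h\leq C_bh$. Since $a_0\Omega=0$, this settles the case $m=0$.

Next let $b\in V_p$ be Hermitian with $p\geq1$. By \eqref{comm}, $[b_m,b_{-m}]$ is a polynomial in $m$ of degree at most $2p-1$, in which the coefficient of $m^i$ is the zero mode of a vector in $V_{\leq2p-1-i}$. This polynomial is odd. So the coefficient of $m^{2p-1}$ is a scalar, and \eqref{zeromode} applies to all other non-zero coefficients. For $1\leq m\leq h$ we get
\[
\|[b_m,b_{-m}]\|_h\leq C\left(m^{2p-1}+mh^{2p-3}\right).
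\]
By Lemma \ref{ladder}, it follows that
\begin{equation}\label{modes}
\|b_m\|_h\leq C\left(h^{p-1}+m^{p-1}h^{\frac12}\right)\qquad(1\leq m\leq h).
\end{equation}

Now let $m\neq0$. By linearity, we may assume that $a=L_{-1}^{d-p}b$ with $b$ as above. Then $a_m$ is a multiple of $b_m$ by a scalar of size $O(|m|^{d-p})$. The map $b_m\colon V_h\to V_{h-m}$ vanishes unless $|m|\leq E$. Its norm is at most $\|b_{|m|}\|_E$, as we see by passing to the adjoint if $m<0$. The first assertion of the theorem thus follows from \eqref{modes}. The second follows from the first, because $E\leq(1+h)(1+|m|)$ and $a_m$ maps distinct weight spaces to orthogonal subspaces.
\qed

\end{document}
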